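\documentclass{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\red}[1]{#1_{\mathrm{red}}}
\newcommand{\blue}[1]{#1_{\mathrm{blue}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{An elementary proof of the degree version\\ of the Burr--Erd\H{o}s conjecture on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katz, Pavez-Sign\'e and Skokan recently settled a conjecture of Schelp. They showed that, for fixed $\Delta$ and large $n$, each $n$-vertex tree of maximum degree at most $\Delta$ has a monochromatic copy in every blue/red coloured graph with $N=2n-1$ vertices and minimum degree at least $\lfloor 3N/4\rfloor$. Their argument rests on the regularity lemma, a structure theorem for connected matchings, the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem on spanning trees, and randomised embeddings. We give a short self-contained proof that uses only counting, greedy embeddings and local exchanges.
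\end{abstract}

\section{Introduction}

The Ramsey number $R(T)$ of a graph $T$ is the least $N$ for which no blue/red colouring of the edges of $K_N$ avoids a monochromatic copy of $T$. A conjecture of Burr and Erd\H{o}s~\cite{BE} from 1976 predicts that $R(T)\le 2n-2$ when $T$ is a tree with $n\ge2$ vertices. Zhao~\cite{Zhao} confirmed this bound for large $n$. It now follows for all $n$ by applying the Erd\H{o}s--S\'os theorem, proved in 2026 (see~\cite{RS,Wood}), to the more frequent colour.

Following Li, Nikiforov and Schelp~\cite{LNS}, one can ask whether the complete graph may be replaced by any graph of large minimum degree. For paths and cycles the threshold is three quarters of the order of the host graph, by work of Gy\'arf\'as and S\'ark\"ozy~\cite{GS} and of Benevides, {\L}uczak, Scott, Skokan and White~\cite{BLSSW}. Schelp~\cite{Schelp} conjectured that the same threshold works for $n$-vertex trees of bounded degree in host graphs with $(2+\eps)n$ vertices. Counting edges no longer suffices here, since both colours may have average degree about $3n/4$. Katz, Pavez-Sign\'e and Skokan~\cite{KPS} proved the conjecture with only $2n-1$ vertices, and our purpose is to give a simpler proof of their result.

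\begin{theorem}[{\cite[Theorem~1.3]{KPS}}]\label{thm:main}
Given $\Delta\in\mathbb N$, let $n$ be sufficiently large. Let $G$ be a graph with $2n-1$ vertices and $\delta(G)\ge\lfloor 3|G|/4\rfloor$, and colour its edges blue and red. Then every $n$-vertex tree of maximum degree at most $\Delta$ has a monochromatic copy in $G$.
\end{theorem}

Our argument finds all of these trees in the same colour. It is guided by the standard example showing that $3/4$ cannot be lowered. For odd $n$, take four disjoint cliques $V_1,\dots,V_4$ of size $(n-1)/2$, coloured in any way. Join $V_1$ to $V_2$ and $V_3$ to $V_4$ completely in red, and join $V_2$ to $V_3$ and $V_4$ to $V_1$ completely in blue. This graph has $N=2n-2$ vertices and minimum degree $3N/4-1$, and its monochromatic components are one vertex too small to hold an $n$-vertex tree.

The proof in~\cite{KPS} first shows that a counterexample must resemble this graph. That step uses Szemer\'edi's regularity lemma, a structure theorem from~\cite{BLSSW}, the spanning tree theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, and several embedding lemmas proved by random assignment. Colourings close to the example are then handled by further random embeddings and by absorption. We keep the division into two steps, but need none of these tools, for the following reasons.

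First, we work in the host graph itself rather than in a reduced graph. In each colour we delete the few edges that lie in sparse cuts of the bipartite double cover. After this, ordinary connectivity is enough to steer the top levels of a tree into any large set, with control over parity (Lemma~\ref{lem:clean}). The bulk of the tree goes into disjoint copies of $K_{s,s}$, for a constant $s$, which we call tiles. The vertices in one side of a tile are interchangeable, so we can make all connections before filling the tiles, and no vertices have to be reserved for them. The result is a single embedding statement, Proposition~\ref{prop:embed}, which serves both steps.

Second, one exchange argument turns degree conditions into large tilings (Lemma~\ref{lem:tiling}). With it, stability follows from looking at degrees, according to whether or not some reasonably balanced cut is monochromatic. Third, the only spanning embedding we need takes place in an almost complete graph, where it is enough to swap two vertices at a time.

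Several ideas come from earlier work. Proposition~\ref{prop:embed} is an analogue for tilings of {\L}uczak's connected-matching method~\cite{Luczak}, in the form for trees used by Besomi, Pavez-Sign\'e and Stein~\cite{BPS} and in~\cite{KPS}, where the top levels of small subtrees are also sent along walks. Graphs without sparse cuts were studied by Conlon, Fox and Sudakov~\cite{CFS}, and Pokrovskiy~\cite{Pok} combined decompositions into such graphs with regularity to embed trees. The use of small complete multipartite graphs in place of regularity appears in work of Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS}; see also~\cite{CLNS} for trees. The swapping argument is that of Sauer and Spencer~\cite{SS}. Finally, our case distinction near the extremal example follows~\cite{KPS}, and our Lemmas~\ref{lem:spanning} and~\ref{lem:bridge} play the roles of Lemma~5.1 and Propositions~6.1 and~6.2 there.

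Section~\ref{sec:prelim} contains the basic lemmas, and Section~\ref{sec:embed} the embedding result. We prove stability in Section~\ref{sec:stability}, prepare for the extremal colourings in Section~\ref{sec:dense}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:final}. Section~\ref{sec:remarks} discusses the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of a graph $G$, and $d_G(x,X)$ for the number of neighbours of $x$ in a set $X$. The subgraph induced by $X$ is $G[X]$, and $G[X,Y]$ is the bipartite subgraph between disjoint sets $X$ and $Y$. When we say that $x$ is adjacent to all but $k$ vertices of a set containing $x$, we count $x$ among the $k$ exceptions. A \emph{red component} of a coloured graph is a component of the spanning subgraph formed by the red edges, and likewise for blue.

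We may assume that $\Delta\ge2$. From now on, \emph{all trees have maximum degree at most $\Delta$}. Throughout the paper we use the constants
\[
\eps=\frac1{1000\Delta^2},\qquad \rho=\frac{\eps^2}{200},\qquad \gamma=\frac{\rho\eps}{8},\qquad \ell=\lceil 2/\gamma\rceil,\qquad t=\Delta^{\ell+1}.
\]
We then choose $\beta>0$ sufficiently small, an integer $s$ sufficiently large, and finally $n$ sufficiently large, each in terms of all earlier constants.

\subsection{Trees}

Each bipartition class of a tree meets every edge, which gives our first fact.

\begin{fact}\label{fact:classes}
Each class of a $k$-vertex tree has at least $(k-1)/\Delta$ vertices. In particular, if $k\ge2$, then each class is at least $1/\Delta$ times as large as the other.
\end{fact}

The second fact follows by embedding the vertices one at a time.

\begin{fact}\label{fact:greedy}
Let $F$ be a bipartite graph with classes $U_1,U_2$, and consider a forest with classes $A_1,A_2$ of size at most $\delta(F)$. Map one vertex of each component of the forest into $F$, injectively and with vertices of $A_i$ going to $U_i$. Then this map extends to an embedding of the forest.
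\end{fact}

Next we cut a tree into small pieces. Given a non-empty subtree $T_0$ of a tree $T$, the \emph{depth} of a vertex is its distance from $T_0$.

\begin{lemma}\label{lem:pieces}
Let $T_0\subseteq T$ be as above, with $|T|\le n$, and let $L\in\mathbb N$. Then $E(T)\setminus E(T_0)$ can be partitioned into at most $n/L+|T_0|$ subtrees, called \emph{pieces}, each with between $2$ and $tL$ vertices. Moreover, the \emph{root} of each piece, that is, its vertex of least depth, has depth divisible by $\ell$.
\end{lemma}

\begin{proof}
Root each component of the forest $T-E(T_0)$ at its vertex in $T_0$. As long as some vertex of depth divisible by $\ell$ has at least $L$ proper descendants, take a deepest such vertex, make a piece out of it and its descendants, and delete its proper descendants. This happens at most $n/L$ times. Then make a piece out of each remaining component that has an edge. In any piece, at most $t$ vertices are within distance $\ell$ of the root, and those at distance exactly $\ell$ have fewer than $L$ proper descendants each. So the piece has at most $tL$ vertices.
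\end{proof}

\subsection{Tilings in graphs}

A \emph{tile} is a copy of $K_{s,s}$, and its two classes are its \emph{sides}. A \emph{tiling} is a family of vertex-disjoint tiles, and $\tau(F)$ is the largest number of vertices covered by a tiling in the graph $F$. We find tiles by the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. For $r\in\mathbb N$, put $m_r=\lceil 8r/\gamma\rceil$.

\begin{lemma}\label{lem:KST}
In a graph with at most $4n$ vertices, suppose that each of $m_r$ given vertices has at least $\gamma n$ neighbours in a set $Y$. Then some $r$ of them have at least $2^{-m_r-1}\gamma n$ common neighbours in $Y$.
\end{lemma}

\begin{proof}
Let $X$ be the set of given vertices, so that $\sum_{y\in Y}d(y,X)\ge m_r\gamma n$. The terms smaller than $r$ contribute at most $4nr\le m_r\gamma n/2$. Hence at least $\gamma n/2$ vertices of $Y$ have $r$ or more neighbours in $X$, and at least a $2^{-m_r}$ fraction of these have the same neighbourhood in $X$.
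\end{proof}

Applying Lemma~\ref{lem:KST} repeatedly with $r=s$, and removing one tile each time, we obtain the following.

\begin{corollary}\label{cor:greedy}
Let $X,Y$ be disjoint sets in a graph with at most $2n$ vertices, and suppose that $d(x,Y)\ge|X|+\gamma n$ for all $x\in X$. Then all but at most $m_s$ vertices of $X$ can be covered by a tiling in which each tile has one side in $X$ and the other in $Y$.
\end{corollary}

The next lemma says that two familiar degree bounds for matchings also hold for tilings, up to a small error.

\begin{lemma}\label{lem:tiling}
Let $F$ be a graph with at most $2n$ vertices, and let $k>0$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If at least $k$ vertices of $F$ have degree at least $k/2$, then $\tau(F)\ge k-\eps n$.
\item If $F$ is bipartite, with classes $A,B$ of size at least $k$, and $d(a)+d(b)\ge k$ for all $a\in A$ and $b\in B$, then $\tau(F)\ge 2k-\eps n$.
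\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximum tiling. Let $Y$ be the set of uncovered vertices, and let $S$ be the set of vertices of $F$ with at least $2\gamma n$ neighbours in $Y$. Since $F[Y]$ contains no tile, Lemma~\ref{lem:KST} gives $|S\cap Y|<m_s$.

Split the tiles into at most $3/\gamma$ groups, each covering at most $\gamma n$ vertices, and let $U$ be the set covered by one group. By Corollary~\ref{cor:greedy}, we could exchange this group for tiles between $S\cap U$ and $Y$ that cover at least $2(|S\cap U|-m_s)$ vertices. By maximality, $|S\cap U|\le|U|/2+m_s$. Summing over the groups gives
\[
|S|\le \tau(F)/2+4m_s/\gamma\le\tau(F)/2+\eps n/6.
\]
Call a vertex of $Y$ \emph{typical} if it has at most $\eps n/6$ neighbours outside $S$. As $\sum_{x\notin S}d(x,Y)\le4\gamma n^2$, at most $24\gamma n/\eps\le\eps n/2$ vertices of $Y$ are not typical. Any typical vertices $u,v$ satisfy
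\begin{equation}\label{eq:typical}
|N(u)\cup N(v)|\le(\tau(F)+\eps n)/2.
\end{equation}

In (i), either one of the given vertices is typical and we apply~\eqref{eq:typical} with $u=v$, or all but $\eps n/2$ of them are covered. In (ii), if both classes contain a typical vertex, then we again apply~\eqref{eq:typical}. Otherwise at least $k-\eps n/2$ vertices of one class are covered, and equally many are covered in the other class.
\end{proof}

\subsection{A cleaning lemma}

The following statement is our replacement for the regularity lemma.

\begin{lemma}\label{lem:clean}
Every graph $H$ with at most $2n$ vertices has a spanning subgraph $H'$ such that $e(H)-e(H')\le\eps^2n^2/25$ and the following holds. Let $v\in Z\subseteq V(H)$ with $|Z|\le\gamma n$, and let $S$ be a set of at least $\eps n$ vertices, each joined to $v$ by a walk of even length in $H'$. Put $W_0=\{v\}$. Then there are an even integer $2\le j\le\ell$ and sets $W_1,\dots,W_j\subseteq V(H)\setminus Z$ such that
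\begin{enumerate}[label=\upshape(\roman*)]
\item for $1\le i\le j$, we have $|W_i|\ge t$ and $W_i$ is completely joined to $W_{i-1}$ in $H$, and
\item $W_j\subseteq S$ and $|W_j|\ge\beta n$.
\end{enumerate}
\end{lemma}

We call $H'$ a \emph{cleaning} of $H$. The sets $W_i$ need not be disjoint.

\begin{proof}
We work in the double cover of $H$. This graph has vertex set $V(H)\times\{0,1\}$, and each edge $xy$ of $H$ lifts to the two edges $(x,0)(y,1)$ and $(x,1)(y,0)$. Start with the trivial partition of its vertex set. As long as some part can be split into sets $X,Y$ with fewer than $\rho|X||Y|$ edges between them, split it. No pair of vertices is separated twice, so at the end at most $\rho\binom{4n}2\le\eps^2n^2/25$ edges join different parts. Let $H'$ consist of those edges of $H$ for which neither lift joins different parts.

Given $v$, $Z$ and $S$, let $\Gamma$ be the part containing $(v,0)$, and put $\hat Z=Z\times\{0,1\}$. Lifting the even walks shows that $\Gamma$ contains the set $S_0=(S\setminus Z)\times\{0\}$, which has at least $\eps n/2$ elements. For $i\ge0$, form $S_{i+1}$ by adding to $S_i$ all vertices of $\Gamma$ with at least $2\gamma n$ neighbours in $S_i$. Suppose that $S_{i+1}\ne\Gamma$. As $\Gamma$ cannot be split, some vertex of $\Gamma\setminus S_{i+1}$ has at least $\rho|S_{i+1}|\ge4\gamma n$ neighbours in $S_{i+1}$. Fewer than $2\gamma n$ of them are in $S_i$, so $|S_{i+1}|>|S_i|+2\gamma n$. Since $|\Gamma|\le4n$, it follows that $S_\ell=\Gamma$.

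No vertex has more than $|Z|$ neighbours in $\hat Z$, so each vertex of $S_i\setminus S_0$ has at least $\gamma n$ neighbours in $S_{i-1}\setminus\hat Z$. In particular, $(v,0)$ has a set $X_1\subseteq S_{\ell-1}\setminus\hat Z$ of at least $2\beta n$ neighbours. Suppose we have found $X_i\subseteq S_{\ell-i}\setminus\hat Z$ with $|X_i|\ge2\beta n$. If $|X_i\cap S_0|\ge\beta n$, set $j=i$ and $W_j=X_i\cap S_0$, and stop. Otherwise $i<\ell$ and $|X_i\setminus S_0|\ge\beta n\ge m_t$. Lemma~\ref{lem:KST} then gives a set $W_i\subseteq X_i$ of size $t$ with a set $X_{i+1}\subseteq S_{\ell-i-1}\setminus\hat Z$ of at least $2\beta n$ common neighbours, and we continue.

The process stops with $j\le\ell$. The second coordinate changes at each step and equals $0$ on $S_0$, so $j$ is even. Projecting the sets $W_i$ to $V(H)$ completes the proof.
\end{proof}

\section{Embedding bounded degree trees using tilings}\label{sec:embed}

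We now show that a tree can fill almost all of a tiling in a connected non-bipartite subgraph of a cleaning. In a bipartite subgraph it can still fill noticeably more than half.

\begin{proposition}\label{prop:embed}
Let $H'$ be a cleaning of a graph $H$ with at most $2n$ vertices, and let $C$ be a connected subgraph of $H'$. Put $\lambda=(1+1/\Delta)/2$ if $C$ is bipartite, and $\lambda=1$ otherwise. Then $H$ contains every tree $T$ with
\[
|T|\le\min\{n,\ \lambda\tau(C)-12\eps n\}.
\]
More precisely, let $T_0$ be a subtree of $T$ with $1\le|T_0|\le\Delta+1$, embedded in $H$ so that each vertex of $T_0$ with a neighbour in $T-T_0$ is mapped into $C$. Then this embedding extends to $T$, with at most $\eps n$ vertices mapped outside $C$.
\end{proposition}

\begin{proof}
Fix a maximum tiling of $C$. Lemma~\ref{lem:pieces}, with $L=\lfloor\eps s/t\rfloor$, gives $q\le n/L+\Delta+1$ pieces with at most $\eps s$ vertices each. We treat them in order of the depth of their roots, and give each piece a tile. The first few levels below its root are embedded \emph{directly}. Each deeper vertex is only \emph{booked} in a side of the tile, meaning that it will later be embedded somewhere in that side. The vertices of $T_0$ count as directly embedded.

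Each side has a \emph{load}, initially $0$. When a piece is given a tile, the sizes of its two classes are added to the loads of the two sides. We maintain the following properties.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} The number of vertices ever booked in a side is at most its load, which is at most $(1-2\eps)s$.
\item\label{A2} If $C$ is not bipartite, then the two loads of each tile differ by at most $\eps s$.
\item\label{A3} At most $2\eps s$ vertices are embedded directly into each tile.
\item\label{A4} In a treated piece, directly embedded vertices are within distance $\ell$ of the root, and every vertex at distance at least $\ell$ from the root is embedded or booked in a tile.
\end{enumerate}
By~\ref{A1} and~\ref{A3}, a side always has room for the vertices booked in it.

Let $Q$ be the next piece and $r$ its root. No other vertex of $Q$ has been embedded or booked so far. Either $r\in V(T_0)$, or $r$ lies in a treated piece at distance at least $\ell$ from the root of that piece. If $r$ is only booked, embed it now at an unoccupied vertex of its side. By the hypothesis on $T_0$ and by~\ref{A4}, the image $v$ of $r$ lies in $C$.

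\medskip\noindent\textbf{Step 1: the target set.}
Call a tile \emph{open} if both of its loads are at most $(1-3\eps)s$. The loads of any other tile sum to at least $(\lambda-4\eps)2s$. This follows from~\ref{A2} if $C$ is not bipartite, and from Fact~\ref{fact:classes} if it is. The open tiles therefore cover at least $2\eps n$ vertices. Indeed, otherwise the total load would be at least
\[
(\lambda-4\eps)(\tau(C)-2\eps n)\ge\lambda\tau(C)-10\eps n>|T|+q,
\]
which is more than the sum of the orders of all pieces.

In each open tile we choose an \emph{entry side}, intended for the class of $Q$ that contains $r$. If $C$ is bipartite, take the side in the same class of $C$ as $v$. Otherwise, choose it so that a larger class of $Q$ would go to a side of smaller load. Let $S$ be the union of the entry sides. Then $|S|\ge\eps n$, and in both cases every vertex of $S$ is joined to $v$ by an even walk in $C$.

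\medskip\noindent\textbf{Step 2: the vertices to avoid.}
Let $Z$ consist of the occupied vertices of $H$, together with all vertices of those tiles that have at least $\eps s$ occupied vertices. Only roots and directly embedded vertices have images so far. By~\ref{A4}, there are at most $|T_0|+tq\le2tn/L$ of these. Hence $|Z|\le(1+2/\eps)\cdot2tn/L\le\gamma n$, as $s$ is large.

\medskip\noindent\textbf{Step 3: placing the piece.}
Take $W_1,\dots,W_j$ from Lemma~\ref{lem:clean}. There are at most $n/s$ tiles, so some entry side contains at least $\beta s\ge t$ vertices of $W_j$. Shrink $W_j$ to these vertices, and give this tile to $Q$. For $1\le i\le j$, embed the vertices of $Q$ at distance $i$ from $r$ directly into $W_i$. There are at most $t$ such vertices altogether, so their images can be chosen distinct. Book each deeper vertex of $Q$ in the entry side if its distance from $r$ is even, and in the opposite side otherwise. Add the size of the class of $r$ to the load of the entry side, and the size of the other class to the other load.

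As $|Q|\le\eps s$, properties~\ref{A1} and~\ref{A2} are preserved by the choices in Step~1. The sets $W_i$ avoid $Z$, so they meet only tiles that had fewer than $\eps s$ occupied vertices. Since $t\le\eps s$, this preserves~\ref{A3}. Finally,~\ref{A4} holds because $j\le\ell$.

\medskip
When all pieces have been treated, embed the remaining booked vertices at distinct unoccupied vertices of their sides. Since $j$ is always even, each edge of a piece is mapped between consecutive sets $W_{i-1},W_i$ or between the two sides of a tile. So we have an embedding of $T$. Only directly embedded vertices can lie outside $C$, and there are at most $2tn/L\le\eps n$ of them.
\end{proof}

\section{Stability}\label{sec:stability}

Call a coloured graph $G$ as in Theorem~\ref{thm:main} a \emph{counterexample} if, for each colour, some $n$-vertex tree has no copy in that colour. We will prove that none exists. The minimum degree condition says that each vertex of $G$ is non-adjacent to at most $\lfloor(|G|-1)/4\rfloor\le(n-1)/2$ other vertices.

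Given a counterexample $G$, replace its red graph and its blue graph by cleanings. Then delete the vertices that lost more than $\eps n/2$ edges, of which there are at most $8\eps n/25$. Call the resulting coloured graph $G'$, and put $V=V(G')$ and $h=(1/2+\eps)n$. Then
\begin{equation}\label{eq:degree}
(2-\eps)n\le|V|\le2n\qquad\text{and}\qquad d_{G'}(x,X)\ge|X|-h\quad\text{for all }x\in V\text{ and }X\subseteq V.
\end{equation}
By Proposition~\ref{prop:embed}, each monochromatic component $C$ of $G'$ has the following properties.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} $\tau(C)<(2-100\eps)n$.
\item\label{B2} If $C$ is not bipartite, then $\tau(C)<(1+12\eps)n$.
\end{enumerate}
For~\ref{B1} we used that $(1+1/\Delta)(1-50\eps)-12\eps\ge1$. These properties already force $G'$ to look like the example in the introduction.

\begin{theorem}\label{thm:stability}
There is a partition $V=V_1\cup V_2\cup V_3\cup V_4$ such that, for each $i$ (with indices modulo $4$),
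\begin{enumerate}[label=\upshape(\roman*)]
\item $G'[V_i,V_{i+2}]$ has no edges, and $G'[V_i,V_{i+1}]$ is red if $i$ is odd and blue if $i$ is even, and
\item $|V_i|\ge(1/2-4\eps)n$, and each vertex of $V_i$ is adjacent in $G'$ to all but at most $5\eps n$ vertices of $V\setminus V_{i+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
All degrees and components in this proof refer to $G'$, and we use~\eqref{eq:degree} throughout.

\begin{claim}\label{claim:balanced}
If a monochromatic component $C$ with $|C|\ge1.2n$ is bipartite, then both of its classes have at least $(1-15\eps)n$ vertices.
\end{claim}

\begin{proof}[Proof of claim]
Say $C$ is red, with classes $A,B$ where $|A|\ge|B|$, and suppose that $|B|<(1-15\eps)n$. The set $D=V\setminus B$ contains $A$, and every edge from $A$ to $D$ is blue. We have $|A|\ge0.6n>h$ and $|D|>(1+14\eps)n>2h$. Hence each vertex of $D$ has a blue neighbour in $A$, and any two vertices of $A$ have a common blue neighbour in $D$. It follows that $D$ lies in a single blue component $C^*$, and that $C^*$ contains a triangle.

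Vertices of $A$ have blue degree at least $|D|-h$. Vertices of $D\setminus A$ lie outside $C$, so they have blue degree at least $|C|-h$. Both bounds exceed $(1/2+7\eps)n$, so Lemma~\ref{lem:tiling}(i) gives $\tau(C^*)\ge(1+13\eps)n$. This contradicts~\ref{B2}.
\end{proof}

\noindent\textbf{Case 1.} There is a partition $V=A\cup B$ with $|A|\ge|B|\ge0.6n$ such that $F=G'[A,B]$ is monochromatic.

\smallskip
Rotating the indices exchanges the colours in (i), so we may assume that $F$ is blue. As $|B|>h$, the graph $F$ has no isolated vertices. For $a\in A$ and $b\in B$ we have $d_F(a)+d_F(b)\ge|V|-2h\ge|B|-3\eps n$. Thus Lemma~\ref{lem:tiling}(ii) gives
\[
\tau(F)\ge2|B|-7\eps n>1.1n.
\]
Suppose that $|B|<(1-15\eps)n$. Then $|A|>2h$, so any two vertices of $B$ have a common neighbour in $A$, and $F$ is connected. By~\ref{B2} the blue graph of $G'$ is bipartite, necessarily with classes $A$ and $B$. This contradicts Claim~\ref{claim:balanced}.

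Therefore $\tau(F)\ge(2-37\eps)n$, and the blue graph of $G'$ is disconnected by~\ref{B1}. Let $X$ be the vertex set of a blue component, and put
\[
V_1=A\cap X,\qquad V_2=A\setminus X,\qquad V_3=B\setminus X,\qquad V_4=B\cap X.
\]
Edges between $A$ and $B$ are blue, while edges leaving $X$ are red, and this proves (i). None of the four sets is empty, because $F$ has no isolated vertices. Hence each has at most $h$ vertices, and so each has at least $|V|-3h\ge(1/2-4\eps)n$. As $h-|V_{i+2}|\le5\eps n$, we obtain (ii).

\medskip\noindent\textbf{Case 2.} There is no such partition.

\smallskip
We show that this is impossible. If all red components had fewer than $0.6n$ vertices, then some union of them would have between $0.6n$ and $1.2n$ vertices, and we would be in Case~1. So some red component $\red C$ has at least $0.6n$ vertices. As we are not in Case~1, it misses fewer than $0.6n$ vertices of $V$, and in particular $|\red C|>1.3n$. Define $\blue C$ in the same way.

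\begin{claim}\label{claim:nonbip}
Neither $\red C$ nor $\blue C$ is bipartite.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\red C$, say, is bipartite with classes $A,B$. The graphs $G'[A]$ and $G'[B]$ are blue. By Claim~\ref{claim:balanced}, each has at least $(1-15\eps)n$ vertices and minimum degree at least $(1/2-16\eps)n$. By Lemma~\ref{lem:tiling}(i), each has a tiling covering at least $(1-33\eps)n$ vertices. So a blue tiling covers all but at most $66\eps n$ vertices of $V$, and $\tau(\blue C)\ge|\blue C|-66\eps n$. Now~\ref{B2} shows that $\blue C$ is bipartite, and Claim~\ref{claim:balanced} gives $|\blue C|\ge(2-30\eps)n$. Thus $\tau(\blue C)\ge(2-96\eps)n$, contradicting~\ref{B1}.
\end{proof}

Since $\delta(G')>1.4n$, there is a partition $V=\red P\cup\blue P$ in which each vertex has degree at least $0.7n$ in the colour of its set. These degrees force $\red P\subseteq V(\red C)$ and $\blue P\subseteq V(\blue C)$. By Lemma~\ref{lem:tiling}(i), Claim~\ref{claim:nonbip} and~\ref{B2}, both sets have fewer than $(1+13\eps)n$ vertices. Hence both have more than $0.99n$.

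Each vertex of $\red P$ thus has more than $0.4n$ neighbours in $\blue P$. So, for one of the colours, there are $\lfloor0.05n\rfloor$ vertices of $\red P$ that each send at least $0.2n$ edges of this colour to $\blue P$. Corollary~\ref{cor:greedy} gives a monochromatic tiling between $\red P$ and $\blue P$ that covers between $0.04n$ and $0.05n$ vertices of each set. This conclusion is symmetric in the colours, so assume that the tiling is red. It then lies in $\red C$. After its vertices are removed from $\red C$, at least $0.94n$ vertices of $\red P$ remain, each with red degree at least $0.6n$. Applying Lemma~\ref{lem:tiling}(i) to the remaining graph, we get
\[
\tau(\red C)\ge0.08n+0.94n-\eps n>(1+12\eps)n,
\]
which contradicts~\ref{B2}.
\end{proof}

\section{Embedding trees in almost complete graphs}\label{sec:dense}

Two lemmas will deal with the colourings described by Theorem~\ref{thm:stability}. The first finds spanning trees in an almost complete graph with a few vertices of lower degree.

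\begin{lemma}\label{lem:spanning}
Let $F$ be an $n$-vertex graph and let $X\subseteq V(F)$ with $|X|\le8\eps n$. Suppose that every vertex has at least $n/10$ neighbours outside $X$, and that every vertex outside $X$ is adjacent to all but at most $13\eps n$ vertices of $F$. Then $F$ contains every $n$-vertex tree $T$.
\end{lemma}

\begin{proof}
As $|X|\le n/(\Delta^2+1)$, we can greedily choose a set $I$ of $|X|$ vertices of $T$ at pairwise distance at least $3$. Among the bijections $\psi\colon V(T)\to V(F)$ with $\psi(I)=X$, take one that sends the fewest edges to non-edges. Suppose that some edge is sent to a non-edge. This edge has an end $a\notin I$.

At most one neighbour of $a$ is in $I$, so the vertices of $\psi(N_T(a))$ have at least $n/10-13\Delta\eps n$ common neighbours outside $X$. Also, at most $13\Delta\eps n$ vertices of $T$ have a neighbour whose image is not adjacent to $\psi(a)$. Since $26\Delta\eps<1/10$, there is $c\in V(T)\setminus I$ such that $\psi(c)$ is adjacent to all of $\psi(N_T(a))$, and $\psi(a)$ is adjacent to all of $\psi(N_T(c))$. The first condition shows that $c$ is neither $a$ nor a neighbour of $a$. After we swap the images of $a$ and $c$, every edge at $a$ or $c$ is sent to an edge. This contradicts the choice of $\psi$.
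\end{proof}

The second lemma embeds a tree into two almost complete bipartite graphs that are linked through one edge.

\begin{lemma}\label{lem:bridge}
Let $H'$ be a cleaning of a graph $H$ with at most $2n$ vertices. Let $U_1,\dots,U_4$ be disjoint non-empty sets such that $H'[U_1,U_2]$ and $H'[U_3,U_4]$ have minimum degree at least $(1/2-9\eps)n$. Let $ab$ be an edge of $H$ with $d_H(a,U_1)\ge n/10$ and $d_H(b,U_3)\ge n/10$. Suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $d_H(a,U_2)\ge n/10$, or
\item $H'$ has an edge inside $U_1$ or inside $U_2$.
\end{enumerate}
Then $H$ contains every $n$-vertex tree $T$.
\end{lemma}

\begin{proof}
Let $z$ be a centroid of $T$, so that all components of $T-z$ have at most $n/2$ vertices. Let $T_1$ be a largest component, and let $y$ be the neighbour of $z$ in $T_1$. Put $k=|T_1|$ and $g=(k-1)/\Delta$. Then $(n-1)/\Delta\le k\le n/2$, and so $g\ge n/(2\Delta^2)=500\eps n$. Let $T^*$ be the tree obtained from $T$ by deleting all vertices of $T_1$ except $y$. We first embed $T^*$ with $z\mapsto a$ and $y\mapsto b$, using at most $\eps n$ vertices outside $U_1\cup U_2$.

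Suppose that (i) holds. By Fact~\ref{fact:classes}, the class sizes of a component of $T-z$ with $k'\le k$ vertices differ by at most $k'-2(k'-1)/\Delta\le k-2g$. Build a bipartition of the forest $T^*-\{y,z\}$ one component at a time, always adding the larger class of the component to the currently smaller class. The two resulting classes differ in size by at most $k-2g$ and have $n-k-1$ vertices in total, so each has at most $n/2-g$. Assign one class to $U_1$ and the other to $U_2$. Map the neighbours of $z$ in this forest to distinct neighbours of $a$ in their assigned sets, avoiding $b$. Then apply Fact~\ref{fact:greedy} in $H'[U_1,U_2]-\{a,b\}$.

Suppose that (ii) holds. Each $U_i$ has at least $(1/2-9\eps)n$ vertices, and hence at most $(1/2+27\eps)n$. Any two vertices of $U_1$ therefore have a common neighbour in $U_2$, so $H'[U_1,U_2]$ is connected. Thus $C=H'[U_1\cup U_2]$ is connected and not bipartite. Applying Lemma~\ref{lem:tiling}(ii) to $H'[U_1,U_2]$ gives $\tau(C)\ge(1-19\eps)n$, so $|T^*|=n-\Delta g\le\tau(C)-12\eps n$. Map the neighbours of $z$ other than $y$ to distinct neighbours of $a$ in $U_1\setminus\{b\}$. Then apply Proposition~\ref{prop:embed} to $T^*$, with $T_0$ the star formed by $z$ and its neighbours.

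It remains to embed $T_1-y$. By Fact~\ref{fact:classes}, the classes of $T_1$ have at most $k-g\le n/2-g$ vertices each. The unused part of $H'[U_3,U_4]$ has minimum degree at least $(1/2-10\eps)n\ge n/2-g$. So we can map the neighbours of $y$ in $T_1$ to distinct unused neighbours of $b$ in $U_3$, and finish by Fact~\ref{fact:greedy}.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is a counterexample, and take $G'$ and the \emph{parts} $V_1,\dots,V_4$ from Section~\ref{sec:stability}. Call $V_1\cup V_2$ and $V_3\cup V_4$ the \emph{red halves}, and call $V_2\cup V_3$ and $V_4\cup V_1$ the \emph{blue halves}. By Theorem~\ref{thm:stability}, each $G'[V_i,V_{i+1}]$ has minimum degree at least $(1/2-9\eps)n$. So Lemma~\ref{lem:bridge} is available in either colour, with the two halves of that colour as $U_1\cup U_2$ and $U_3\cup U_4$, in any order.

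Say that a vertex of $G$ \emph{sees} a part in a given colour if it sends at least $n/10$ edges of $G$ of that colour to the part. Each vertex in a red half sees a part of that half in red, and likewise for blue.

\begin{claim}\label{claim:sees}
Every vertex of $G$ sees some part in red and some part in blue.
\end{claim}

\begin{proof}[Proof of claim]
Let $a\in V(G)$. If there were two parts that $a$ sees in neither colour, then $a$ would be non-adjacent to at least $2(1/2-4\eps-1/5)n-1>n/2$ other vertices. So $a$ sees at least three parts. If the claim fails for $a$, then it sees three parts in the same colour, say red. Two of these form a red half. Let $b$ be a red neighbour of $a$ in the third. Lemma~\ref{lem:bridge}(i), applied to the edge $ab$, gives a red copy of every $n$-vertex tree, a contradiction.
\end{proof}

\noindent\textbf{Case 1.} Both colours occur among the edges of $G'$ that lie inside parts.

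\smallskip
Let $x\in V(G)$. By Claim~\ref{claim:sees}, $x$ sees a part of some red half in red. Then $x$ has no red neighbour $w$ in the other red half, as otherwise Lemma~\ref{lem:bridge}(ii) would apply with $\{a,b\}=\{x,w\}$. In the same way, there is a blue half in which $x$ has no blue neighbour. These two halves share a part $V_i$, so $x$ has no neighbour at all in $V_i$. In particular $x\notin V_i$, by Theorem~\ref{thm:stability}(ii).

Now fix one vertex in each part. We have shown that every vertex of $G$ is distinct from and non-adjacent to at least one of these four vertices. Hence $2n-1\le4\cdot(n-1)/2$, a contradiction.

\medskip\noindent\textbf{Case 2.} All edges of $G'$ that lie inside parts have the same colour, say red.

\smallskip
Since $|G|=2n-1$, Claim~\ref{claim:sees} and symmetry allow us to assume that at least $n$ vertices see $V_1$ or $V_2$ in red. All vertices of $V_1\cup V_2$ are among them. Choose a set $K$ of exactly $n$ such vertices, containing as much of $V_1\cup V_2$ as possible, and put $X=K\setminus(V_1\cup V_2)$. By Theorem~\ref{thm:stability}(ii), we have $|X|\le8\eps n$, and each vertex of $K\setminus X$ is joined in red to all but at most $13\eps n$ vertices of $K$. If $X$ is non-empty, then $K\setminus X=V_1\cup V_2$, so each vertex of $X$ has at least $n/10$ red neighbours in $K\setminus X$. By Lemma~\ref{lem:spanning}, $G[K]$ contains a red copy of every $n$-vertex tree. This contradiction completes the proof.
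\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph*{Larger host graphs}
Theorem~\ref{thm:main} implies the same statement for all $|G|\ge2n-1$, and hence Schelp's conjecture. If $|G|$ is even, delete any vertex; this does not change the permitted number $\lfloor(|G|-1)/4\rfloor$ of non-neighbours. We then have $|G|=2n'-1$ with $n'\ge n$, and we can extend the tree to $n'$ vertices by attaching a path to a leaf.

\paragraph*{The size of $n$}
In our proof, $1/\beta$ and $s$ can be taken exponential in $t/\gamma$, and $n$ exponential in $s/\gamma$. So Theorem~\ref{thm:main} holds once $n$ is triply exponential in a polynomial of $\Delta$, whereas the regularity lemma leads to a bound of tower type.

\paragraph*{Variants of the theorem}
Katz, Pavez-Sign\'e and Skokan also prove two variants for host graphs with $2n-2$ vertices and larger minimum degree~\cite[Theorems~1.4 and~1.5]{KPS}, which we have not treated. The second allows trees of maximum degree $n^\alpha$. That range is out of reach for the present method, because our pieces have to fit inside complete bipartite graphs, and in a dense graph the largest balanced ones may have only logarithmic size.

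\end{document}
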